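\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\str}[1]{\langle #1\rangle}
\DeclareMathOperator{\ed}{ED}
\DeclareMathOperator{\trim}{trim}
\DeclareMathOperator{\cost}{cost}
\newcommand{\Decin}{\textup{DEC}_{\textup{in}}}

\begin{document}
\title{A Short Construction of Efficient Codes for the Binary Deletion Channel and the Poisson Repeat Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Con and Shpilka \cite{CS19}: for every $p\in(0,1)$, the binary deletion channel BDC$_p$ admits explicit codes of rate at least $(1-p)/16$, with linear time encoding and quadratic time decoding. The inner code comes from one counting argument, and its rate from one convex inequality that is checked by hand at two points. We need no capacity bound and no case analysis in $p$. The only result used as a black box is the outer code of Haeupler and Shahrasbi, which the original proof also uses.

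The same argument covers the Poisson repeat channel PRC$_\lambda$, where it gives rate greater than $\lambda/16$ for all $0<\lambda\le 1$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about error correcting codes for two channels that destroy synchronization between the sender and the receiver.

The \emph{binary deletion channel} BDC$_p$ removes each transmitted bit with probability $p$, independently of the other bits, and does not mark the place from which it was removed. The \emph{Poisson repeat channel} PRC$_\lambda$ outputs an independent $\textup{Poisson}(\lambda)$ number of copies of each bit. Both channels can shorten a run of equal bits, and both can remove it altogether. For example, if the two zeros of $110011$ are lost, then the receiver sees $1111$ and cannot tell that three runs were sent. Such vanished runs are the main obstacle in the analysis of these channels.

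A binary code with $M$ messages and block length $N$ has \emph{rate} $(\log_2 M)/N$. Its \emph{failure probability} is the maximum, over all messages, of the probability that the decoder does not return the message that was sent. The \emph{capacity} of a channel is the supremum of the rates at which the failure probability can tend to zero. The capacity of the BDC$_p$ is unknown, but it is of order $1-p$.

Con and Shpilka \cite{CS19} constructed efficient codes of rate $(1-p)/16$ for every $p$. Our aim is to prove their theorem by an argument that is short and can be verified entirely by hand.

\subsection{Previous Work}

We mention the results that concern rates proportional to $1-p$, and refer to \cite{Mit09} for background.

Mitzenmacher and Drinea \cite{MD06} proved that the capacity of the BDC$_p$ is at least $(1-p)/9$. They reduce the problem to the PRC, and then numerically evaluate a bound that comes from the ``jigsaw'' decoding analysis of \cite{DM07}. Rubinstein and Con \cite{RC23} raised the constant to $0.1221$. For recent improvements see Papailiopoulos \cite{Pap26} and Aghajan and Duman \cite{AD26}. These works do not construct efficient codes.

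The first efficient codes of rate $\Omega(1-p)$ are due to Guruswami and Li \cite{GL17}, who obtained $(1-p)/120$. Con and Shpilka \cite{CS19} refined that construction to reach $(1-p)/16$, and obtained rate $\lambda/17$ for the PRC$_\lambda$ with $\lambda\le 1/2$. Efficient codes that approach capacity were given by Tal, Pfister, Fazeli and Vardy \cite{TPFV22}, by Rubinstein \cite{Rub21}, and by Pernice, Li and Wootters \cite{PLW22}. These codes have better rates than ours, but to extract a numerical rate from them one must supply a capacity lower bound. The simplest earlier route to Theorem~\ref{thm:bdc} that we know of is to combine \cite{PLW22} with \cite{MD06}.

\subsection{Our Results}

We give a new proof of the main theorem of \cite{CS19}, including the bound on the failure probability established there.

\begin{theorem}\label{thm:bdc}
For every $p\in(0,1)$ there is a family of binary codes for the BDC$_p$, with block lengths $N\to\infty$ and failure probability $e^{-\Omega(N)}$, such that each code
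\begin{enumerate}
\item is constructible in time polynomial in $N$,
\item has rate greater than $(1-p)/16$,
\item has an $O(N)$ time encoder and an $O(N^2)$ time decoder.
\end{enumerate}
\end{theorem}

The proof also gives their theorem for the PRC, with a slightly better constant and a wider range of $\lambda$.

\begin{theorem}\label{thm:prc}
For every $\lambda\in(0,1]$, the conclusion of Theorem~\ref{thm:bdc} holds for the PRC$_\lambda$, with rate greater than $\lambda/16$.
\end{theorem}

\subsection{Construction and Proof Overview}

\paragraph{Construction:}
We keep the frame of \cite{GL17,CS19}. The message is encoded with the outer code of \cite{HS17}, pieces of the result are encoded with an inner code of constant length, and buffers of zeros separate the inner codewords. An inner codeword consists of $m$ runs, half of them short and half of them four times as long. A short run produces between $4$ and $5$ received bits on average.

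\paragraph{Decoding:}
The decoder cuts the received word at the long runs of zeros. For each piece it forms a list of plausible inputs and looks for an inner codeword in the list. The outer decoder corrects the remaining mistakes.

\paragraph{Analysis:}
A receiver who knew how many bits each run had produced would face a memoryless channel. All that is missing is the location of the vanished runs. We therefore let the decoder insert empty runs wherever it likes, and charge it for each one. We also charge it for calling a run short or long against the evidence. The list consists of the inputs that can be explained at a low total cost. Summing a geometric series shows that the list is small. The cost of the true explanation is a sum of independent variables, so the true input is almost always in the list. A random code then does the job.

\paragraph{Comparison to \cite{CS19} and \cite{PLW22}.}
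The simplification is in the inner code.
\begin{itemize}
\item The inner code of \cite{CS19} corrects worst case insertions and deletions. Its analysis enumerates supersequences with prescribed run statistics, and then tracks the effect of merged runs on the edit distance. Claims~\ref{clm:small} and~\ref{clm:contains} replace both steps.
\item In \cite{CS19}, binomial tails are compared with Poisson tails, and parameters are tuned separately for three ranges of $p$ and for the PRC. We use only the inequality in Lemma~\ref{lem:pgf}, and a single choice of parameters.
\item The inner code of \cite{PLW22} is obtained from Dobrushin's coding theorem \cite{Dob67}, the ergodic theorem, and a lemma on the information rate of trimmed outputs. Its rate then has to be bounded through \cite{MD06,DM07}. Section~\ref{sec:inner} replaces this entire chain.
\end{itemize}

Several ingredients are borrowed. Two run lengths in fixed proportions were used in \cite{CS19}. Recording the number of vanished runs between consecutive received bits is an idea of Venkataramanan, Tatikonda and Ramchandran \cite{VTR13}, who use it to bound the mutual information of Markov inputs. Letting the inner decoder work with a trimmed output follows \cite{TPFV22,PLW22}. Random coding goes back to Shannon \cite{Sha48}, and counting by a Kraft-type inequality is standard (see \cite{MMR16}). What we add is a cost function that turns these ideas into a short proof, valid for all $p$ at once.

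\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the outer code. Section~\ref{sec:inner}, which is the heart of the paper, builds the inner code. We describe the full code in Section~\ref{sec:construction} and prove Theorem~\ref{thm:bdc} in Section~\ref{sec:analysis}. Theorem~\ref{thm:prc} is deduced in Section~\ref{sec:poisson}.

\section{Preliminaries}\label{sec:prelim}

We write $[K]=\{1,\dots,K\}$, $\log$ for the binary logarithm and $\ln$ for the natural one. The edit distance $\ed(y,y')$ is the least number of insertions and deletions that transform $y$ into $y'$.

\begin{defi}
For even $m$ and a vector $z=(z_1,\dots,z_m)$ of nonnegative integers, let
\[
\str{z}=1^{z_1}0^{z_2}\cdots 1^{z_{m-1}}0^{z_m}\;.
\]
If $\str z=y$, we call $z$ a \emph{parsing} of $y$. Its zero entries are its \emph{empty runs}. For a binary string $y$, we let $\trim(y)$ be $y$ without its leading and trailing zeros.
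\end{defi}

We treat the two channels together. Fix one of them, and let $q=1-p$ or $q=\lambda$, so that $0<q\le 1$. Each bit is replaced by an independent number $R$ of copies of itself, where $R$ is a Bernoulli or a Poisson variable with mean $q$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the channel.

\subsection{Facts from Probability}

\begin{lemma}\label{lem:pgf}
Let $Z$ be the number of received bits that $\ell$ transmitted bits produce. Then $\E[Z]=q\ell$, and $\E[s^Z]\le e^{q\ell(s-1)}$ for all $s\ge0$. In particular,
\[
\E[2^Z]\le e^{q\ell},\qquad \E[2^{-Z}]\le e^{-q\ell/2},\qquad \Pr[Z=0]\le e^{-q\ell}\;.
\]
\end{lemma}

\begin{proof}
$Z$ is a sum of $\ell$ independent copies of $R$, and $\E[s^R]$ is either $1+q(s-1)$ or $e^{q(s-1)}$.
\end{proof}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $X_1,X_2,\dots$ be i.i.d.\ nonnegative variables with $\E[e^{X_1}]<\infty$, and let $a>\E[X_1]$. Then $\Pr[X_1+\dots+X_n>an]\le e^{-\Omega(n)}$.
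\end{lemma}

\begin{proof}
The function $\phi(s)=\E[e^{s(X_1-a)}]$ has $\phi(0)=1$ and $\phi'(0)<0$, so $\phi(s)<1$ for some $s>0$. By Markov's inequality the probability is at most $\phi(s)^n$.
\end{proof}

\subsection{The Code of Haeupler and Shahrasbi}

\begin{theorem}[{\cite[Theorem 1.1]{HS17}}]\label{thm:hs}
For all $\epsilon>0$ and $\delta\in(0,1)$ there is a finite alphabet $\Sigma$ with the following property. For every large enough $\ell$ there are an integer $\kappa>(1-\delta-\epsilon)\ell$ and maps $E:\Sigma^\kappa\to\Sigma^\ell$ and $D:\Sigma^*\to\Sigma^\kappa$ such that $D(w')=w$ whenever $\ed(E(w),w')\le\delta\ell$. The code is constructible in time polynomial in $\ell$, and $E$ and $D$ run in time $O(\ell)$ and $O(\ell^2)$, respectively.
\end{theorem}

We use this theorem only with $\delta=\epsilon=1/100$. From now on $\Sigma$ is the corresponding alphabet.

\section{The Inner Code}\label{sec:inner}

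Set
\[
k=\lceil 4/q\rceil\qquad\text{and}\qquad \mu=kq\;.
\]
Since $q\le1$, we have $4\le\mu<5$. We begin with the set from which the codewords will be drawn.

\begin{defi}
For even $m$, let $S_m$ be the set of vectors $x\in\{1,4\}^m$ in which each of the two values occurs $m/2$ times. A vector $x\in S_m$ is transmitted as the string $\str{kx}$, whose length is $5km/2$.
\end{defi}

Note that $|S_m|=\binom{m}{m/2}\ge 2^m/(m+1)$. When $\str{kx}$ is sent, the channel outputs $\str Z$, where $Z_i$ is the number of bits produced by the $i$th run. The $Z_i$ are independent, and Lemma~\ref{lem:pgf} applies to $Z_i$ with $q\ell=\mu x_i$.

\begin{prop}\label{prop:inner}
Let $m$ be even and large enough, and let $K=\lceil e^{\mu m/9}\rceil$. There are $x^{(1)},\dots,x^{(K)}\in S_m$ and a map $\Decin:\zo^*\to[K]$, which is constant on strings longer than $1000m$, such that the following holds for every $j\in[K]$. If $Y$ is the output of the channel on $\str{kx^{(j)}}$, then
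\[
\Pr\left[\Decin(\trim(Y))\ne j\right]\le e^{-\Omega(m)}\;.
\]
\end{prop}

For the proof we define the list that the decoder uses. For an integer $h\ge0$, put\footnote{The quantity $2^he^{-3\mu/2}$ is the square root of the likelihood ratio of $\textup{Poisson}(4\mu)$ to $\textup{Poisson}(\mu)$ at $h$. This explains the definition, but it is not used in the proof.}
\[
g(1,h)=\ln\left(1+2^{h}e^{-3\mu/2}\right),\qquad g(4,h)=\ln\left(1+2^{-h}e^{3\mu/2}\right)\;.
\]
These are the prices for declaring that $h$ received bits came from a short run or from a long run. Since $\frac1{1+u}+\frac1{1+1/u}=1$ for all $u>0$, they satisfy
\begin{equation}\label{eq:one}
e^{-g(1,h)}+e^{-g(4,h)}=1\;.
\end{equation}

\begin{defi}\label{def:list}
For $x\in S_m$ and a vector $z$ of $m$ nonnegative integers, let
\begin{equation}\label{eq:cost}
\cost(x,z)=\sum_{i=1}^m\left(g(x_i,z_i)+8\cdot\mathbf 1[z_i=0]+\frac{z_i}{1000}\right)\;.
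\end{equation}
Let $\theta=0.69-\mu/9$. The \emph{list} of a binary string $v$ is
\[
L(v)=\left\{x\in S_m \;\middle|\; \cost(x,z)\le\theta m\text{ for some $z$ with }\trim(\str z)=v\right\}\;.
\]
\end{defi}

Because of the last term in \eqref{eq:cost}, $L(v)$ is empty when $|v|>1000m$. The first claim shows that the list is never large.

\begin{claim}\label{clm:small}
There is an absolute constant $A$ such that $|L(v)|\le Ae^{\theta m}$ for all $m$ and $v$.
\end{claim}

\begin{proof}
Fix a binary string $y$. Given a parsing $z$ of $y$ and $0\le j\le|y|$, let $d_j$ be the number of empty runs that $z$ places after exactly $j$ bits of $y$. The numbers $d_0,\dots,d_{|y|}$ determine $z$. Indeed, bits $j$ and $j+1$ lie in different runs of the parsing if and only if they differ or $d_j>0$. This gives the positive entries of $z$ in order, and the $d_j$ specify where the zero entries go.

For each $z$, Equation~\eqref{eq:one} gives $\sum_{x\in\{1,4\}^m}\prod_i e^{-g(x_i,z_i)}=1$. Hence
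\[
\sum_{z:\,\str z=y}\ \sum_{x\in S_m}e^{-\cost(x,z)}
\le e^{-|y|/1000}\Big(\sum_{d\ge0}e^{-8d}\Big)^{|y|+1}
\le e^{(1-|y|)/2000}\;,
\]
where we used $1/(1-e^{-8})\le 1+1/2000\le e^{1/2000}$, which holds as $e^8>2001$.

Now sum over all $y$ with $\trim(y)=v$. Each such $y$ has the form $0^{a}v0^{a'}$, and each $x\in L(v)$ contributes at least $e^{-\theta m}$ to the total. Thus
\[
|L(v)|\,e^{-\theta m}\le\sum_{a,a'\ge0}e^{(1-a-a')/2000}=:A<\infty\;.\qedhere
\]
\end{proof}

The second claim shows that the list is likely to contain the input.

\begin{claim}\label{clm:contains}
Let $x\in S_m$ and let $Y$ be the output of the channel on $\str{kx}$. Then $x\in L(\trim(Y))$ with probability $1-e^{-\Omega(m)}$, uniformly in $x$.
\end{claim}

\begin{proof}
As $Y=\str Z$, it suffices to show that $\cost(x,Z)\le\theta m$ with this probability. Let $W_1$ and $W_4$ be terms of the sum $\cost(x,Z)$ with $x_i=1$ and $x_i=4$, respectively. By Lemma~\ref{lem:pgf} and $\ln(1+u)\le u$,
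\begin{align*}
\E[W_1]&\le e^{\mu}e^{-3\mu/2}+8e^{-\mu}+\mu/1000\;,\\
\E[W_4]&\le e^{-2\mu}e^{3\mu/2}+8e^{-4\mu}+4\mu/1000\;.
\end{align*}
Therefore
\[
\frac{\E[W_1+W_4]}{2}+\frac\mu9\ \le\ F(\mu):=e^{-\mu/2}+4\left(e^{-\mu}+e^{-4\mu}\right)+\frac{\mu}{400}+\frac\mu9\;.
\]
The function $F$ is convex, and rounding each of its four terms up gives
\begin{align*}
F(4)&<0.136+0.074+0.010+0.445=0.665\;,\\
F(5)&<0.083+0.027+0.013+0.556=0.679\;.
\end{align*}
So $F<0.69$ on $[4,5]$, and consequently $\E[W_1+W_4]<2\theta$.

Pairing the short runs with the long runs, we see that $\cost(x,Z)$ is a sum of $m/2$ independent copies of $W_1+W_4$. The distribution of $W_1+W_4$ depends on neither $m$ nor $x$. The $i$th term of the cost is at most $Z_i+O(1)$, so $\E[e^{W_1+W_4}]<\infty$ by Lemma~\ref{lem:pgf}. The claim now follows from Lemma~\ref{lem:chernoff} with $a=2\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
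Draw $x^{(1)},\dots,x^{(2K)}$ independently and uniformly from $S_m$. Send $\str{kx^{(j)}}$, and let $Y$ be the output. Let $\varepsilon_j$ be the probability, over the channel, that $L(\trim(Y))$ misses $x^{(j)}$ or contains $x^{(j')}$ for some $j'\ne j$. The vectors $x^{(j')}$ with $j'\neq j$ are independent of $Y$. By the two claims, the expectation of $\varepsilon_j$ over the draw is at most
\[
\varepsilon:=e^{-\Omega(m)}+2K\cdot Ae^{\theta m}\cdot\frac{m+1}{2^m}\;.
\]
Since $Ke^{\theta m}\le 2e^{0.69m}$ and $\ln2>0.693$, we have $\varepsilon=e^{-\Omega(m)}$.

Fix a draw for which the average of the $\varepsilon_j$ is at most $\varepsilon$. At least $K$ indices have $\varepsilon_j\le2\varepsilon$. Keep $K$ of them and renumber them as $1,\dots,K$. Define $\Decin(v)$ to be the least $j\in[K]$ with $x^{(j)}\in L(v)$, or $1$ if there is none. This decoder errs on $x^{(j)}$ with probability at most $2\varepsilon$.
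\end{proof}

\section{Construction}\label{sec:construction}

\paragraph{The parameters:}
The constants $k$, $\mu$ and $\Sigma$ are already fixed. Let $r$ be a large even constant, and set
\[
m=r^3,\qquad b=r^2,\qquad K=\lceil e^{\mu m/9}\rceil,\qquad t=\left\lfloor\frac{\log K}{\log|\Sigma|}\right\rfloor\;.
\]
We identify $\Sigma^t$ with a subset of $[K]$, and replace any value of $\Decin$ outside this subset by a fixed element of $\Sigma^t$. The only growing parameter is $n$, the number of inner codewords. In bounds stated in terms of $n$, the hidden constants may depend on $r$.

\paragraph{Encoding:}
Encode the message with the outer code of length $\ell=tn$, and cut the result into pieces $\sigma_1,\dots,\sigma_n\in\Sigma^t$. Transmit the concatenation of the $n$ \emph{blocks}
\[
0^{kb}\ \str{kx^{(\sigma_i)}}\ 0^{kb}\qquad(i=1,\dots,n)\;.
\]
We call the two strings $0^{kb}$ the \emph{buffers} of the block, and the middle part its \emph{inner codeword}. Since the blocks do not share buffers, the channel acts on them independently.

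\paragraph{Block length and rate:}
The block length is $N=nk(5m/2+2b)$, and the message has more than $0.98\,tn$ symbols from $\Sigma$. As $r\to\infty$ we have $b/m\to0$ and $t\log|\Sigma|/m\to\mu/(9\ln2)$. Recalling that $\mu/k=q$, the rate $\mathcal R$ satisfies
\begin{equation}\label{eq:rate}
\mathcal R>\frac{0.98\,t\log|\Sigma|}{k(5m/2+2b)}\ \xrightarrow[r\to\infty]{}\ \frac{1.96}{45\ln2}\,q>\frac{1.96}{31.2}\,q>\frac q{16}\;.
\end{equation}

\paragraph{Run time analysis:}
The inner codewords and the table of $\Decin$ are finite objects that do not depend on $n$. They contribute only a constant to the construction time.\footnote{As in \cite{PLW22}, they can be found by exhaustive search. There are finitely many candidates. All that we use below is that each inner error probability is at most $1/(400m)$, so it suffices to estimate these probabilities to a fixed precision.} By Theorem~\ref{thm:hs}, the code is constructed in polynomial time and encoded in time $O(n)$.

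\section{Correctness and Analysis}\label{sec:analysis}

Given the received string $y$, the decoder proceeds as follows.
\begin{enumerate}
\item Cut $y$ at every maximal run of at least $b$ zeros. Trim the pieces and discard the empty ones. We call the remaining pieces \emph{windows}.
\item Apply $\Decin$ to each window, and concatenate the results into a string $\tilde\sigma\in\Sigma^*$.
\item Output $D(\tilde\sigma)$, where $D$ is the outer decoder.
\end{enumerate}

\paragraph{Run time analysis of the decoder.}
Step 1 is a scan and Step 2 consists of table lookups, so they take time $O(|y|)$. The ones produced by a single transmitted run are consecutive in $y$, and therefore lie in a single window. Every window contains a one, so there are at most $mn/2$ windows. Hence $|\tilde\sigma|=O(n)$, and the total time is $O(|y|+n^2)$.

\subsection{Correctness of Decoding Algorithm}

\begin{prop}\label{prop:decode}
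If $r$ is large enough, then for every message the decoder succeeds with probability $1-e^{-\Omega(n)}$.
\end{prop}

Consider the $i$th block, and let $Y=\str Z$ be the output produced by its inner codeword. We call the block \emph{bad} if one of the following occurs, and \emph{good} otherwise.
\begin{enumerate}
\item \emph{Deleted buffer:} one of its two buffers produces fewer than $b$ zeros.
\item \emph{Spurious buffer:} $Y$ contains $b$ consecutive zeros, or contains no one.
\item \emph{Wrong inner decoding:} $\Decin(\trim(Y))\ne\sigma_i$.
\end{enumerate}
By Proposition~\ref{prop:inner}, the third event has probability $e^{-\Omega(m)}$. We bound the other two and then prove Proposition~\ref{prop:decode}.

\subsubsection{Deleted Buffer}

\begin{claim}\label{clm:deleted}
A block has a deleted buffer with probability at most $2(2/e^2)^b$.
\end{claim}

\begin{proof}
If a buffer produces $U$ zeros, then by Markov's inequality and Lemma~\ref{lem:pgf},
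\[
\Pr[U<b]\le2^b\,\E[2^{-U}]\le 2^be^{-\mu b/2}\le(2/e^2)^b\;.\qedhere
\]
\end{proof}

\subsubsection{Spurious Buffer}

\begin{claim}\label{clm:spurious}
A block has a spurious buffer with probability at most $m(e^{20}2^{-r}+e^{-4r})$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:pgf}, a given run of the inner codeword produces $r$ or more bits with probability at most $2^{-r}e^{4\mu}\le e^{20}2^{-r}$. Also, $r$ given consecutive runs of ones all vanish with probability at most $e^{-\mu r}\le e^{-4r}$. There are at most $m$ events of each kind.

Suppose that none of them occurs. Then $Y$ contains a one, as $m/2\ge r$. Moreover, each run of zeros in $Y$ comes from at most $r$ transmitted runs of zeros, because all the runs of ones between them have vanished. Each of these contributes fewer than $r$ bits, so the length of the run is less than $r^2=b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decode}]
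By the bounds above, a block is bad with probability $e^{-\Omega(r)}$. For large $r$ this is at most $\eta:=1/(200m)$. Let $B$ be the number of bad blocks. The blocks are independent, so $\E[2^B]\le(1+\eta)^n\le e^{\eta n}$, and
\[
\Pr[B>2\eta n]\le (e/4)^{\eta n}=e^{-\Omega(n)}\;.
\]

Assume that $B\le2\eta n$. For a good block, the string $\trim(Y)$ is nonempty, does not contain $0^b$, and has at least $b$ zeros on each side in $y$. It is therefore a window. This window contains all the ones produced by the block, and it is decoded correctly. Every other window contains a one produced by a bad block. A block has $m/2$ runs of ones, each of which reaches at most one window, so there are at most $mB/2$ other windows.

Thus $\tilde\sigma$ is obtained from the outer codeword $\sigma_1\cdots\sigma_n$ by deleting $B$ pieces and inserting at most $mB/2$ pieces, each of length $t$. It follows that
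\[
\ed(\sigma_1\cdots\sigma_n,\tilde\sigma)\le t(B+mB/2)\le tmB\le tn/100\;,
\]
and by Theorem~\ref{thm:hs} the outer decoder returns the message.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bdc}}

\begin{proof}[Proof of Theorem~\ref{thm:bdc}]
Take $q=1-p$. Fix an even $r$ so large that Proposition~\ref{prop:decode} applies and that \eqref{eq:rate} gives $\mathcal R>q/16$ for all $n$. Let $n$ run through the large integers. Since $N=\Theta(n)$, the failure probability is $e^{-\Omega(N)}$. The construction and encoding times were bounded in Section~\ref{sec:construction}. The BDC outputs at most $N$ bits, so decoding takes time $O(N^2)$.
\end{proof}

\section{Poisson Repeat Channel}\label{sec:poisson}

Sections~\ref{sec:inner} and~\ref{sec:construction} and Proposition~\ref{prop:decode} were proved for both channels. The only new point is that the output of the PRC can be arbitrarily long.

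\begin{proof}[Proof of Theorem~\ref{thm:prc}]
Take $q=\lambda$ and repeat the proof of Theorem~\ref{thm:bdc}, but let the decoder give up once it has read more than $2N$ bits. It then always runs in time $O(N^2)$. By Lemma~\ref{lem:pgf} and Markov's inequality, it gives up with probability at most $2^{-2N}e^{\lambda N}\le(e/4)^N$.
\end{proof}

\section{Open Questions}

Our constants were chosen to make the verification easy. It would be interesting to know whether a cost function of similar simplicity, perhaps with more than two run lengths, can reach the rate $(1-p)/9$ of \cite{MD06} without numerical computation.

Like the inner codes of \cite{GL17,CS19,PLW22}, ours is found by a search that takes constant but enormous time. Is there a structured inner code that achieves rate $(1-p)/16$ and can be decoded without a large table?

\end{document}
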